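\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{myprop}{Proposition}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Achievable DoF Regions of\\ MIMO Networks with Imperfect CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hao, Rassouli and Clerckx found achievable Degrees-of-Freedom (DoF) regions for the two-receiver Multiple-Input-Multiple-Output (MIMO) Broadcast Channel (BC) and Interference Channel (IC) with imperfect Channel State Information at the Transmitters (CSIT). We give one short proof of all three of their regions, for every antenna configuration and CSIT quality that they cover. It uses a single Rate-Splitting (RS) scheme with four Gaussian codebooks and one scalar parameter. The simplification comes from 1) giving each private message the smallest rate that the other receiver permits, and 2) reading the decoding conditions from a list of ranks. Four linear inequalities in the parameter remain, and the three regions follow by solving them. For some ICs, the scheme achieves a strictly larger region.
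\end{abstract}

\section{Introduction}\label{sec:Intro}
When the CSIT error decays as ${\rm SNR}^{-\alpha}$, Zero-Forcing (ZF) hides a signal from an unintended receiver only up to the power ${\rm SNR}^{\alpha}$. Rate-Splitting, which goes back to Carleial \cite{Carleial} and Han and Kobayashi \cite{HK}, spends the rest of the power on messages that both receivers decode. Yang \emph{et al.} \cite{Yang} applied it to the BC with two single-antenna receivers and imperfect CSIT.

Receivers with unequal numbers of antennas are harder to treat. The main result of Hao, Rassouli and Clerckx \cite[Propositions 1--3]{HRC} consists of three achievable DoF regions for this setting, one for the BC and two for the IC. Davoodi and Jafar \cite{DJ} later supplied a matching converse for the BC, and rely on \cite{HRC} for achievability. The extension to a multicast message in \cite{Zhang} reuses the power allocation and case division of \cite{HRC}. Independently of \cite{HRC}, Yuan and Jafar \cite{YJ} studied the points of the IC region at which one user has its interference-free DoF.

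In this paper, we first show that one transmission block serves the BC and every IC considered in \cite{HRC}, and we describe what it achieves by four inequalities in one parameter. Second, we deduce the three regions from these inequalities. The only coding result that we invoke is the random coding theorem for the Multiple Access Channel (MAC).

Section \ref{sec:SM} gives the model, and Section \ref{sec:pa} reviews the earlier arguments. The results are stated in Section \ref{sec:MR}. Section \ref{sec:scheme} analyzes the scheme, which Sections \ref{sec:BC} and \ref{sec:IC} apply to the BC and the IC. Section \ref{sec:conclusion} concludes, and the Appendix evaluates the MAC bounds.

\emph{Notations}: Matrices and vectors are in bold. We write $(\cdot)^H$ for the conjugate transpose, $(\cdot)^\dagger$ for the pseudo-inverse, $\|\cdot\|$ for the Frobenius norm and $\preceq$ for the positive semidefinite order. Also, $(z)^+=\max\{z,0\}$, and $d_s=d_1+d_2$ is the sum DoF.

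\section{System Model}\label{sec:SM}
In the $(M_1,M_2,N_1,N_2)$ IC, receiver Rx$k$ observes
\begin{equation}\label{eq:model}
\mathbf{y}_k=\bH_{k1}\bs_1+\bH_{k2}\bs_2+\mathbf{n}_k,\qquad k=1,2,
\end{equation}
where $\bH_{kj}\in\mathbb{C}^{N_k\times M_j}$, $\mathbf{n}_k\sim\mathcal{CN}(0,\bI)$, and the signal $\bs_j$ of transmitter Tx$j$ has power at most $P$. As in \cite{HRC}, we take $N_1\le N_2$ and $N_1\le M_2$.

In the $(M,N_1,N_2)$ BC with $N_1\le N_2$, Rx$k$ observes $\bH_k\bs+\mathbf{n}_k$. We switch off receive antennas so as to replace $N_k$ by $\min\{M,N_k\}$. This does not alter the region of \cite{HRC}, which involves the antenna numbers only through $\min\{M,N_1\}$, $\min\{M,N_2\}$ and $\min\{M,N_1+N_2\}$. Sending $\bs=\bs_1+\bs_2$ then gives \eqref{eq:model} with $M_1=M_2=M\ge N_2$ and $\bH_{k1}=\bH_{k2}=\bH_k$.

The channels and their estimates form a stationary ergodic process. The channels are continuously distributed, meaning that the coefficients of the distinct links in a slot have a joint density and finite second moments.\footnote{Their law may also vary with $P$, provided that it converges to such a law and has bounded second moments. This includes the model $\bH=\hat{\bH}+P^{-\alpha/2}\tilde{\bH}$.} Each receiver knows its incoming channels multiplied by the precoders.

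Let $\alpha_j\in[0,1]$ be the CSIT quality of Rx$j$, and let $k\neq j$. Tx$k$ knows an estimate $\hat{\bH}_{jk}$, and a unit ZF precoder $\mathbf{w}$ in the null space of this estimate satisfies $\E\|\bH_{jk}\mathbf{w}\|^2\le P^{-\alpha_j+o(1)}$. This is the CSIT assumption used for achievability in \cite{HRC}. From orthonormal ZF precoders, Tx$k$ forms an orthogonal projector $\bPi_k$ with
\begin{equation}\label{eq:leak}
\operatorname{rank}\bPi_k=(M_k-N_j)^+,\qquad \E\|\bH_{jk}\bPi_k\|^2\le P^{-\alpha_j+o(1)}.
\end{equation}
If $\alpha_j=0$, every projector of this rank satisfies \eqref{eq:leak}, and we use a fixed one instead.

A pair $(d_1,d_2)\ge0$ is achievable if independent messages can be delivered reliably at rates $d_k\log P-o(\log P)$. The achievable pairs form a closed set.

\section{Prior Art}\label{sec:pa}
The proof in \cite{HRC} regards each receiver as a MAC, following \cite{Yi}. It sets each private rate to the largest value that this MAC supports, and then optimizes the powers. For the BC and the IC with $M_1\ge N_2$, the corner points are obtained from two power exponents, combined in some regimes with a space-time transmission. The IC with $M_1\le N_2$ requires a further construction. There, a row transformation of the channels sorts the private symbols of Rx2 into five groups with different powers. The resulting optimization over two exponents has six solution regimes when $M_2\ge N_2$.

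We borrow several ideas. From \cite{HRC} we keep the gap $\alpha_1$ between the power exponents of the ZF and non-ZF private symbols of Rx2, and the coding across two kinds of slots. Yuan and Jafar \cite{YJ} saw that the spare dimensions of Rx1 are better filled with common symbols spread over all antennas of Tx2, an instance of their elevated multiplexing. Joudeh and Clerckx \cite{JC} showed, for the BC with single-antenna receivers, that one may use a single power variable and eliminate it afterwards. Describing a Han--Kobayashi scheme by covariance matrices and counting dimensions at each power level are standard techniques, used with perfect CSIT in \cite{KV}. Our contribution is the reduction of all three regions to one scheme with one parameter.

\section{Main Contributions and Results}\label{sec:MR}
\subsection{Key ingredients of the proof}
\subsubsection{Smallest private rates}
If a private rate is tied to its power, it can be lowered only by redesigning the powers. We instead start from the target pair $(d_1,d_2)$, and make private only the excess over a fixed decoding budget at the other receiver. The split is then given by an explicit formula.

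\subsubsection{One power parameter}
With this split, the private covariance of Tx2 can always be a multiple of $\bI+P^{\alpha_1}\bPi_2$. The only design variable is the mean exponent $x$ of the multiplier. No symbols need to be grouped and no channel needs to be transformed.

\subsection{Main Results on Achievable DoF Regions}
To state the regions compactly, put
\begin{gather*}
n=\min\{M_1,N_1\},\qquad m=\min\{M_2,N_2\},\qquad \Delta=m-N_1,\\
a=\min\{(M_1-N_2)^+,N_1\},\qquad b=\min\{M_2-N_1,N_2\},\qquad e=b-\Delta.
\end{gather*}
These numbers are non-negative, and $e=a$ in the BC. All three regions involve the constraints
\begin{equation}\label{eq:region}
L_0:\ d_1\le n,\qquad L_0':\ d_2\le m,\qquad L_1:\ d_s\le m+a\alpha_0,\qquad
L_2:\ d_s+\frac{\Delta}{n}d_1\le m+b\alpha_1,
\end{equation}
where $\alpha_0$ is specified below and $a\alpha_0$ is read as $0$ if $a=0$. Let $\Phi=\Delta+a\alpha_2-b\alpha_1$ and, when $\Phi>0$, let
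\begin{equation}\label{eq:alphabar}
\bar\alpha=\begin{cases}
\alpha_2-\dfrac{\Phi}{\Delta+a}&\text{if }\alpha_1+\alpha_2\ge1,\\[2mm]
\dfrac{e\alpha_1\alpha_2}{\Delta(1-\alpha_1)+a\alpha_2}&\text{otherwise.}
\end{cases}
\end{equation}
The following are Propositions 1--3 of \cite{HRC}, with some inequalities multiplied by positive constants.

\begin{myprop}\label{prop:BC}
In the BC, the region \eqref{eq:region} is achievable with $\alpha_0=\alpha_2$ if $\Phi\le0$, and with $\alpha_0=\bar\alpha$ otherwise.
\end{myprop}

\begin{myprop}\label{prop:IC1}
In the IC with $M_1\ge N_2$ (Case I), the region \eqref{eq:region} is achievable with
\begin{equation}\label{eq:alphaIC}
\alpha_0=\begin{cases}
0&\text{if }M_2\le N_2,\\
\alpha_2&\text{else if }\Phi\le0,\\
e\alpha_1/a&\text{else if }e\alpha_1\le a(\alpha_1+\alpha_2-1),\\
\bar\alpha&\text{otherwise.}
\end{cases}
\end{equation}
\end{myprop}

\begin{myprop}\label{prop:IC2}
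In the IC with $M_1\le N_2$ (Case II), where $a=0$, the region \eqref{eq:region} is achievable if $M_2\le N_2$. If $M_2\ge N_2$, put
\[
\mu_1=N_2-\max\{M_1,N_1\},\qquad \mu_2=\min\{M_1,b-\mu_1\},\qquad \nu=M_1+N_1-N_2.
\]
Then a pair in \eqref{eq:region} is achievable if $\nu\le0$ and it satisfies $L_3$, or if $\nu\ge0$ and it satisfies $L_4$ and $L_5$, where
\begin{align*}
L_3:&\quad d_s+\frac{\mu_1}{n}d_1\le N_2+\mu_1\alpha_1,\\
L_4:&\quad M_1d_s+\Delta d_1\le M_1N_2+(M_1\mu_1+\nu\mu_2)\alpha_1,\\
L_5:&\quad d_s+d_1\le M_1+N_1+\mu_1\alpha_1.
\end{align*}
\end{myprop}

We derive all three from one statement. Let $\kappa=1$ if $\alpha_1+\alpha_2\ge1$, and $\kappa=\alpha_2/(1-\alpha_1)$ otherwise. Define
\[
q(x)=mx+\min\{m,M_1+M_2-N_1\}\,\alpha_1+\min\{m,M_1\}\,(1-\alpha_1-x).
\]

\begin{mythm}\label{thm:main}
In both the BC and the IC, a pair $(d_1,d_2)\ge0$ with $d_2\le m$ is achievable if some $x\in[0,1-\alpha_1]$ satisfies
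\begin{align}
d_1&\le n(1-x),\tag{A}\\
d_s&\le N_1+b\alpha_1+\Delta x,\tag{B}\\
d_s&\le m+a(\alpha_2-\kappa x),\tag{C}\\
\min\{d_s,m\}+d_1&\le N_1(1-x)+q(x).\tag{D}
\end{align}
\end{mythm}

\subsection{Discussion}
Theorem \ref{thm:main} can give more than Proposition \ref{prop:IC2}. In the $(1,4,2,3)$ IC with $\alpha_1=1/2$, the pair $(1,2)$ satisfies (A)--(D) with $x=0$, whereas $L_3$ allows only $d_2\le3/2$ when $d_1=1$. This point is due to \cite{YJ}. We claim no novelty for the enlarged region, and have not compared it with the later study of the IC in \cite{YDJ}.

Our subject is achievability. The outer-bound in \cite[Proposition 4]{HRC} is a separate result, which we neither use nor reprove. For the tight converse in the BC, see \cite{DJ}.

\section{Achievability Proof: Unified Framework}\label{sec:scheme}
In this section, we prove Theorem \ref{thm:main} and then give a rule for choosing $x$.

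\subsection{RS scheme}
In each slot, independently of everything else, draw $\theta\in\{0,1-\alpha_1\}$ with mean $x$. This schedule is given to all nodes in advance. Message $k$ is split into a common part and a private part, with DoF $d_{ck}$ and $d_{pk}$. Their codewords $\bc_k$ and $\bu_k$ span all slots, and come from independent codebooks with i.i.d.\ $\mathcal{CN}(0,\bI_{M_k})$ symbols. The transmitted signals are
\begin{equation}\label{eq:scheme}
\bs_1=\sqrt{P}\,\bc_1+\sqrt{P^{\alpha_2}}\,\bPi_1\bu_1,\qquad
\bs_2=\sqrt{P}\,\bc_2+\sqrt{P^{\theta}}\,(\bI+P^{\alpha_1}\bPi_2)^{1/2}\bu_2.
\end{equation}
Their power is $O(P)$, so a constant scaling meets the power constraint without changing any exponent below.

Rx$k$ decodes $\bc_1,\bc_2,\bu_k$ jointly and treats the other private signal as noise. By \eqref{eq:leak}, the noise floor has power exponent at most $\theta$ at Rx1, and $0$ at Rx2. The MAC imposes one bound on the total DoF of each set of decoded codewords. As proved in the Appendix, a valid bound is obtained by counting the dimensions that the set occupies with power at least $P^t$, integrating over $t$ above the noise floor, and averaging over $\theta$. The outcome is as follows.

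\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l|l}
Row&Rx&Set of codewords&Dimensions at level $t$ (at least)&DoF supported\\ \hline
1&1&$\{\bu_1\}$&$a$ for $\theta<t\le\alpha_2$&$a(\alpha_2-\kappa x)$\\
2&1&$\{\bc_1\}$, $\{\bc_1,\bu_1\}$&$n$ for $\theta<t\le1$&$n(1-x)$\\
3&1&any set containing $\bc_2$&$N_1$ for $\theta<t\le1$&$N_1(1-x)$\\ \hline
4&2&$\{\bu_2\}$&$m$ for $0<t\le\theta$; $b$ for $\theta<t\le\theta+\alpha_1$&$mx+b\alpha_1$\\
5&2&$\{\bc_1\}$&$n$ for $0<t\le1$&$n$\\
6&2&any set containing $\bc_2$&$m$ for $0<t\le1$&$m$\\
7&2&$\{\bc_1,\bu_2\}$&$m$ for $0<t\le\theta$;&$q(x)$\\
&&&$\min\{m,M_1+M_2-N_1\}$ for $\theta<t\le\theta+\alpha_1$;&\\
&&&$\min\{m,M_1\}$ for $\theta+\alpha_1<t\le1$&
\end{tabular}
\end{center}
Row 1 uses the identity $(\alpha_2-\theta)^+=\alpha_2-\kappa\theta$, which holds at both values of $\theta$.

\subsection{Proof of Theorem \ref{thm:main}}
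Choose
\begin{equation}\label{eq:split}
d_{p1}=(d_s-m)^+,\qquad d_{p2}=\big(d_s-N_1(1-x)\big)^+,\qquad d_{ck}=d_k-d_{pk}.
\end{equation}
We have $d_{c1}\ge0$ because $d_2\le m$, and $d_{c2}\ge0$ by (A) and $n\le N_1$.

In total, Rx1 decodes $d_s-d_{p2}\le N_1(1-x)$ DoF, and Rx2 decodes $d_s-d_{p1}=\min\{d_s,m\}$ DoF. This settles rows 3 and 6. Rows 2 and 5 follow from (A), row 4 from (B), and row 1 from (C). For row 7, if $d_{p2}=0$, then $d_{c1}+d_{p2}\le n\le q(x)$, since $q(x)$ is a weighted average of three numbers that are at least $n$. If $d_{p2}>0$, then
\[
d_{c1}+d_{p2}=d_1+\min\{d_s,m\}-N_1(1-x)\le q(x)
\]
by (D). Hence both receivers can decode.\hfill$\square$

\subsection{Choice of the parameter}
Write the right-hand sides of (B) and (C) as $m+f(x)$ and $m+g(x)$, so that
\[
f(x)=e\alpha_1-\Delta(1-\alpha_1-x),\qquad g(x)=a(\alpha_2-\kappa x).
\]
The line $f$ is non-decreasing, the line $g$ is non-increasing, and
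\begin{equation}\label{eq:ends}
g(0)-f(0)=\Phi,\qquad f(1-\alpha_1)=e\alpha_1,\qquad g(1-\alpha_1)=a(\alpha_1+\alpha_2-1)^+.
\end{equation}

\begin{mylem}\label{lem:x}
Let $(d_1,d_2)$ lie in \eqref{eq:region}, and let $x^*\in[0,1-\alpha_1]$ satisfy
\begin{equation}\label{eq:goal}
\min\{f(x^*),g(x^*)\}\ge a\alpha_0.
\end{equation}
Then (A)--(C) hold at $x=\min\{x^*,1-d_1/n\}\in[0,1-\alpha_1]$. If $M_1\ge N_2$, so does (D).
\end{mylem}
\begin{proof}
$L_0$ gives $x\ge0$, and (A) holds by the choice of $x$. By $L_1$ and \eqref{eq:goal}, both (B) and (C) hold at $x^*$. Lowering $x$ preserves (C), and (B) at $1-d_1/n$ is exactly $L_2$. If $M_1\ge N_2$, then $q(x)=m$, so (D) follows from (A).
\end{proof}

\section{Achievability Proof: Broadcast Channel}\label{sec:BC}
Since $M_1\ge N_2$, it suffices by Lemma \ref{lem:x} to find $x^*$ satisfying \eqref{eq:goal}.

\subsection{When $\Phi\le0$}\label{sec:BCa}
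Take $x^*=0$. Then $f(0)\ge g(0)=a\alpha_2$.

\subsection{When $\Phi>0$}\label{sec:BCb}
By \eqref{eq:ends} and $e=a$, we have
\begin{equation}\label{eq:cross}
f(0)<g(0),\qquad f(1-\alpha_1)\ge g(1-\alpha_1).
\end{equation}
The rest of the calculation uses only \eqref{eq:cross}. The two lines meet in $[0,1-\alpha_1]$, at $x^*=\Phi/(\Delta+a\kappa)$, where
\[
f(x^*)=g(x^*)=a\Big(\alpha_2-\frac{\kappa\Phi}{\Delta+a\kappa}\Big)=a\bar\alpha.
\]
For $\kappa=1$, the last equality is the first line of \eqref{eq:alphabar}. For $\kappa=\alpha_2/(1-\alpha_1)$, it is the second line, because $\Phi=\Delta(1-\alpha_1)+a\alpha_2-e\alpha_1$. This proves Proposition \ref{prop:BC}.\hfill$\square$

\section{Achievability Proof: Interference Channel}\label{sec:IC}
\subsection{Case I: $M_1\ge N_2$}
Again only \eqref{eq:goal} is needed. If $a=0$, or if the first or third line of \eqref{eq:alphaIC} applies, then $x^*=1-\alpha_1$ works by \eqref{eq:ends}. For the second line, take $x^*=0$ as in Section \ref{sec:BCa}. For the fourth line, we have $\Phi>0$ and $e\alpha_1\ge a(\alpha_1+\alpha_2-1)^+$. Thus \eqref{eq:cross} holds, and the calculation in Section \ref{sec:BCb} applies. This proves Proposition \ref{prop:IC1}.\hfill$\square$

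\subsection{Case II: $M_1\le N_2$}
Since $a=0$, \eqref{eq:goal} holds with $x^*=1-\alpha_1$. Lemma \ref{lem:x} therefore gives (A)--(C) at
\[
x_1=\min\{1-\alpha_1,\,1-d_1/n\}.
\]
It remains to secure (D).

\subsubsection{Case II.1, $M_2\le N_2$}
Here $m=M_2$ and $b=M_2-N_1$, so $\min\{m,M_1+M_2-N_1\}=n+b$. As $\min\{m,M_1\}\ge n$, we get $q(x)\ge mx+b\alpha_1+n(1-x)$. Adding (A) and (B) now gives (D) at $x_1$.

\subsubsection{Case II.2, $M_2\ge N_2$}
Here $m=N_2$, $\min\{m,M_1\}=M_1$ and $\min\{m,M_1+M_2-N_1\}\ge M_1+\mu_1$. Hence (D) is implied by
\begin{equation}\label{eq:D2}
d_s+d_1\le M_1+N_1+\mu_1\alpha_1-\nu x.
\end{equation}

Suppose that $\nu\le0$ and $L_3$ holds. Take $x=x_1$, and note that $\mu_1+\nu=n$. If $x_1=1-d_1/n$, then \eqref{eq:D2} is exactly $L_3$. If $x_1=1-\alpha_1$, it reads $d_s+d_1\le N_2+n\alpha_1$, which is the sum of $L_1$ and (A).

Suppose that $\nu\ge0$ and $L_4$, $L_5$ hold. Take the least $x\in[0,x_1]$ satisfying (B). Conditions (A) and (C) still hold. If $x=0$, then \eqref{eq:D2} is $L_5$. Otherwise $\Delta>0$ and (B) is an equality. Using $M_1=\Delta+\nu$ and $N_2=N_1+\Delta$, rewrite $L_4$ as
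\[
\Delta\big[d_s+d_1-M_1-N_1-\mu_1\alpha_1\big]+\nu\big[d_s-N_1-(\mu_1+\mu_2)\alpha_1\big]\le0.
\]
Since $\mu_1+\mu_2\le b$, the second bracket is at least $d_s-N_1-b\alpha_1=\Delta x$. Dividing by $\Delta$ yields \eqref{eq:D2}. This proves Proposition \ref{prop:IC2}.\hfill$\square$

\section{Conclusion}\label{sec:conclusion}
The three achievable DoF regions of \cite{HRC} all follow from the block \eqref{eq:scheme} and the split \eqref{eq:split}. The parameter $x$ is the average interference level that Rx1 tolerates. Condition (B) bounds it from below, and conditions (A) and (C) bound it from above. The branches of $\alpha_0$ record where two lines meet, and the constraints $L_3$, $L_4$ and $L_5$ all come from the single condition (D).

\section*{Appendix: DoF Supported by the Two MACs}
We justify the table in Section \ref{sec:scheme}.

\emph{Step 1: The coding theorem.}
We use the standard random coding theorem for the fading MAC (see, e.g., \cite[Chs.~4, 9 and 23]{EK}). Let a receiver observe $\sum_i\mathbf{G}_i\mathbf{x}_i+\mathbf{z}$. Assume that it knows the stationary ergodic state $((\mathbf{G}_i)_i,\bZ)$ and that, given the states, $\mathbf{z}\sim\mathcal{CN}(0,\bZ)$ independently across slots and of the inputs. With independent i.i.d.\ $\mathcal{CN}(0,\bI)$ codebooks, the average error probability tends to zero if
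\begin{equation}\label{eq:MAC}
\sum_{i\in\mathcal{S}}R_i<\E\log\det(\bI+\bZ^{-1}\bQ_{\mathcal{S}}),\qquad
\bQ_{\mathcal{S}}=\sum_{i\in\mathcal{S}}\mathbf{G}_i\mathbf{G}_i^H,
\end{equation}
for every non-empty set $\mathcal{S}$ of messages with positive rates.

Over our code ensemble, the undecoded private signal is Gaussian noise of this kind. The theorem thus applies at each receiver. If both sets of conditions hold, the sum of the two error probabilities tends to zero, so one choice of codebooks serves both receivers. By \eqref{eq:leak} and \eqref{eq:scheme}, for each fixed $\theta$ the noise covariances at Rx1 and Rx2 satisfy
\begin{equation}\label{eq:floor}
\E\tr\bZ_1\le P^{\theta+o(1)},\qquad \E\tr\bZ_2\le P^{o(1)}.
\end{equation}

\emph{Step 2: Counting dimensions.}
\begin{mylem}\label{lem:rank}
Let $\bQ=\sum_iP^{\gamma_i}\bA_i$ be a finite sum, where the random matrices $\bA_i\succeq0$ converge jointly in distribution to $\bA_i^\circ$ as $P\to\infty$. Let $\bZ\succeq\bI$ satisfy $\E\tr\bZ\le P^{\beta+o(1)}$, with $\beta\in[0,1]$. Suppose that $\sum_{i:\gamma_i\ge t}\bA_i^\circ$ almost surely has rank at least $r(t)$ for $\beta<t\le1$, where $r$ is a step function with non-negative integer values. Then
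\[
\liminf_{P\to\infty}\frac{\E\log\det(\bI+\bZ^{-1}\bQ)}{\log P}\ge\int_\beta^1r(t)\,dt.
\]
\end{mylem}
\begin{proof}
For $1\le\ell\le\max r$, let $t_\ell=\sup\{t:r(t)\ge\ell\}$, so that $\sum_\ell(t_\ell-\beta)\ge\int_\beta^1r(t)\,dt$. Fix $\epsilon>0$, and choose $t>t_\ell-\epsilon$ with $r(t)\ge\ell$. We have $\bQ\succeq P^t\sum_{i:\gamma_i\ge t}\bA_i$, and the $\ell$th largest eigenvalue of the last sum converges in distribution to an almost surely positive variable. So, with probability tending to one, the $\ell$th largest eigenvalue of $\bQ$ is at least $P^{t_\ell-2\epsilon}$ for every $\ell$. By Markov's inequality, $\bZ\preceq P^{\beta+\epsilon}\bI$ with probability tending to one. When both events occur,
\[
\log\det(\bI+\bZ^{-1}\bQ)\ge\log\det(\bI+P^{-\beta-\epsilon}\bQ)\ge\sum_\ell(t_\ell-\beta-3\epsilon)\log P.
\]
The left-hand side is always non-negative. Take expectations, and let $P\to\infty$ and then $\epsilon\to0$.
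\end{proof}

\emph{Step 3: The ranks.}
Let $j\ne k$. If $\alpha_j=0$ or $M_k\le N_j$, then $\bPi_k$ is constant, and we put $\bPi_k^\circ=\bPi_k$. Otherwise, let $\bPi_k^\circ=\bI-\bH_{jk}^\dagger\bH_{jk}$ be the projector onto the true null space. The two projectors have equal rank, so \eqref{eq:leak} gives
\[
\|\bPi_k-\bPi_k^\circ\|^2=2\|(\bI-\bPi_k^\circ)\bPi_k\|^2\le2\|\bH_{jk}^\dagger\|^2\,\|\bH_{jk}\bPi_k\|^2\to0
\]
in probability. For fixed $\theta$, each $\bQ_{\mathcal{S}}$ therefore has the form required by Lemma \ref{lem:rank}, with $\bPi_k^\circ$ replacing $\bPi_k$ in the limit.

Now $\bPi_k^\circ$ depends only on the channels of Rx$j$, and given these, the channels of Rx$k$ have a density. A non-zero polynomial vanishes only on a null set, so the following ranks hold almost surely.
\begin{itemize}
\item At Rx1, the matrices $\bH_{11}\bPi_1^\circ$, $\bH_{11}$ and $\bH_{12}$ have ranks $a$, $n$ and $N_1$.
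\item At Rx2, the matrices $\bH_{22}\bPi_2^\circ$, $\bH_{22}$ and $\bH_{21}$ have ranks $b$, $m$ and $\min\{M_1,N_2\}\ge n$.
\item The matrix $[\bH_{21},\,\bH_{22}\bPi_2^\circ]$ has rank $\min\{N_2,M_1+M_2-N_1\}$. In the BC, where $\bH_{21}=\bH_{22}$, this holds because $\bH_{21}$ alone has rank $N_2$.
\end{itemize}
Together with the powers in \eqref{eq:scheme}, these ranks give the dimensions listed in the table. By \eqref{eq:floor}, Lemma \ref{lem:rank} applies with $\beta=\theta$ at Rx1 and $\beta=0$ at Rx2. Averaging over the two values of $\theta$ gives the last column.

Finally, suppose that the four DoF values obey the bounds in that column. Give a message of DoF $d$ the rate $(d-\epsilon)^+\log P$. Then \eqref{eq:MAC} holds at both receivers for all large $P$, and letting $\epsilon\to0$ shows that the values are achievable.

\begin{thebibliography}{99}
\bibitem{Carleial} A.~B. Carleial, ``Interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~1, 1978.
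\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.
\bibitem{Yang} S.~Yang, M.~Kobayashi, D.~Gesbert and X.~Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013; arXiv:1203.2550.
\bibitem{HRC} C.~Hao, B.~Rassouli and B.~Clerckx, ``Achievable DoF regions of MIMO networks with imperfect CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, pp.~6587--6606, 2017; arXiv:1603.07513.
\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Degrees of freedom region of the $(M,N_1,N_2)$ MIMO broadcast channel with partial CSIT: An application of sum-set inequalities based on aligned image sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~10, 2020; arXiv:1901.06010.
\bibitem{Zhang} T.~Zhang \emph{et al.}, ``Rate-splitting with hybrid messages: DoF analysis of the two-user MIMO broadcast channel with imperfect CSIT,'' arXiv:2306.07669.
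\bibitem{YJ} B.~Yuan and S.~A. Jafar, ``Elevated multiplexing and signal space partitioning in the 2 user MIMO IC with partial CSIT,'' in \emph{Proc. IEEE SPAWC}, 2016; arXiv:1604.00582.
\bibitem{Yi} X.~Yi, S.~Yang, D.~Gesbert and M.~Kobayashi, ``The degrees of freedom region of temporally correlated MIMO networks with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.
\bibitem{JC} H.~Joudeh and B.~Clerckx, ``DoF region of the MISO BC with partial CSIT: Proof by inductive Fourier-Motzkin elimination,'' arXiv:1903.01767.
\bibitem{KV} S.~Karmakar and M.~K. Varanasi, ``The generalized degrees of freedom region of the MIMO interference channel,'' arXiv:1103.2560.
\bibitem{YDJ} B.~Yuan, A.~G. Davoodi and S.~A. Jafar, ``DoF region of the MIMO interference channel with partial CSIT,'' 2017 (cited from memory).
\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
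\end{thebibliography}
\end{document}
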